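\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\parskip=\smallskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Chat}{\widehat{\mathbb{C}}}
\newcommand{\htop}{h_{\operatorname{top}}}
\newcommand{\ov}{\overline}
\renewcommand{\epsilon}{\varepsilon}
\numberwithin{equation}{section}

\title{Covering numbers and entropy of transcendental functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Outside a set of radii of finite logarithmic measure, the entropy of a transcendental entire function on the disk of radius $R$ is $\log A(R)+o(1)$, where $A(R)$ is the mean number of preimages in that disk. The lower bound comes from an open set covering itself $(1-o(1))A(R)$ times; for meromorphic functions the sharp factor is $1/2$. We also show that every transcendental entire function has a mixing invariant measure of infinite entropy.
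\end{abstract}

\maketitle

\section{Introduction}

A rational map of degree $d$ has topological entropy $\log d$, by results of Misiurewicz and Przytycki \cite{MP}, Gromov \cite{Gromov} and Lyubich \cite{Lyubich}. For a transcendental entire function both the degree and the entropy are infinite. On each disk, however, it has a finite mean degree and a finite entropy. We show that the rational formula holds asymptotically for these two quantities.

Infinite entropy was proved by Wendt \cite{Wendt} and, independently, by Benini, Forn{\ae}ss and Peters \cite{BFP}. The main theorem of \cite{BFP} provides, for every $N$, a non-empty bounded open set $V$ in which each point has at least $N$ preimages. Neither proof relates $N$, or the entropy, to the size of the set involved. Arosio, Benini, Forn{\ae}ss and Peters \cite{Henon} computed the entropy of certain lacunary series on a sequence of disks, and showed that it can grow arbitrarily slowly or quickly. We are not aware of an earlier growth estimate valid for all functions.

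Let $f$ be a transcendental meromorphic function on $\C$, and let $n(R,w)$ be the number of preimages of $w$ in $\Delta_R=\{|z|<R\}$, counted with multiplicity. Let $\omega$ be spherical area, normalized to have total mass one. The mean degree of $f$ on $\Delta_R$ is
$$
A(R)=\int_{\Chat} n(R,Rw)\,d\omega(w),
$$
that is, Ahlfors' mean number of sheets of $f(Rz)/R$ on the unit disk. It tends to infinity, and $\int_1^R A(t)\,dt/t$ equals the Nevanlinna characteristic $T(R,f)$ up to $O(\log R)$; see Lemma~\ref{lem:growth}. Below, $C$ always denotes an absolute constant. A set $E\subset[1,\infty)$ has finite logarithmic measure if $\int_E dt/t<\infty$.

\begin{theorem}\label{main}
Let $f$ be a transcendental entire function. For all $R\ge 1$ outside a set $E$ of finite logarithmic measure there is a non-empty open set $V\subset\Delta_R$ such that every point of $V$ has at least
$$
A(R)-C A(R)^{9/10}
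$$
simple preimages in $V$. The set $V$ is obtained from $\Delta_R$ by removing at most $A(R)^{1/9}$ closed disks of radius at most $R\exp(-A(R)^{2/3})$.
\end{theorem}

The leading term is optimal for every $f$. Let $N(R)$ be the largest $N$ for which some non-empty open $V\subset\Delta_R$ contains at least $N$ preimages of each of its points, counted with multiplicity. Let $h(R)$ be the topological entropy of $f$ on $\ov\Delta_R$. Its definition, and the proofs of the next two statements, are in the Appendix.

\begin{theorem}\label{thm:entropy}
Let $f$ be a transcendental entire function. For $R\notin E$,
$$
A(R)-CA(R)^{9/10}\le N(R)\le e^{h(R)}\le A(R)+CA(R)^{9/10}.
$$
\end{theorem}

We have not tried to optimize the exponent $9/10$. The exceptional set cannot be dropped, even from the weaker statement $h(R)\sim\log A(R)$; see Example~\ref{ex:entire}. It disappears if the radius may be changed slightly.

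\begin{corollary}\label{cor:order}
{\rm (a)} If $f$ is transcendental entire and $0<\epsilon<1$, then for all large $R$
$$
(1-\epsilon)A((1-\epsilon)R)\le N(R)\le e^{h(R)}\le(1+\epsilon)A((1+\epsilon)R).
$$
If moreover $T(R,f)\sim cR^\rho$ with $c,\rho>0$, then $N(R)\sim e^{h(R)}\sim c\rho R^\rho$.

{\rm (b)} The order and the lower order of any transcendental meromorphic function are the upper and the lower limit of $h(R)/\log R$ as $R\to\infty$.
\end{corollary}

For instance, $h(R)=\log(R/\pi)+o(1)$ for $f(z)=e^z$. When poles are allowed, a factor two may be lost in Theorem~\ref{main}, but no more.

\begin{theorem}\label{thm:mero}
Let $f$ be a transcendental meromorphic function. For $R$ outside a set $E$ of finite logarithmic measure,
$$
e^{h(R)}\ge N(R)\ge \max\Big\{\tfrac12A(R),\ A(R)-\min_{b\in\Chat}n(R,b)\Big\}-CA(R)^{9/10}.
$$
There is such an $f$ for which $e^{h(R)}\le(\frac12+o(1))A(R)$ as $R\to\infty$ in a set of infinite logarithmic measure.
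\end{theorem}

Finally, the infinite entropy is always attained by a measure. In \cite{ABFP} mixing measures of infinite entropy are constructed for three classes of entire functions, and the existence of an ergodic one in general is stated as an open question.

\begin{theorem}\label{thm:measure}
Every transcendental entire function has a mixing, hence ergodic, invariant probability measure of infinite entropy whose support is the Julia set.
\end{theorem}

As in \cite{BFP}, we find $V$ by discarding badly covered values. The difficulty is that this also discards preimages of other values, which may become badly covered in turn. We show that the process stops, using a second main theorem on the punctured domain, proved by Ahlfors' method of negatively curved metrics \cite{Ahlfors}. The upper bound combines Gromov's volume argument with an estimate for the potentials of pulled-back measures. Theorem~\ref{thm:measure} is proved in Section~\ref{sec:measure}; it needs only the qualitative form of Theorem~\ref{main}, together with Ahlfors' theory of islands.

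\section{Proof of the main theorem}

\subsection*{Notation}

We write $\Delta(z,r)$ for the open disk of center $z$ and radius $r$, and $\Delta=\Delta_1$. The chordal distance is
$$
[w,a]=\frac{|w-a|}{\sqrt{1+|w|^2}\sqrt{1+|a|^2}}\le1 .
$$
A chordal ball of radius $t$ has $\omega$-measure $t^2$, so $\int-\log[w,a]\,d\omega(a)=1/2$. We put $dd^cu=\frac1{2\pi}\nabla^2u\,dxdy$, and $\|\cdot\|$ denotes the total variation of a measure. A \emph{cutoff of width $s$} is a smooth radial function $\chi$ that decreases from $1$ to $0$ across an annulus of width $s$ in $\{1/2\le|z|<1\}$, with $|\nabla\chi|\le C/s$ and $|\nabla^2\chi|\le C/s^2$. Thus $\|dd^c\chi\|\le C/s$.

Until the final preparations, $g$ is a non-constant meromorphic function on a neighborhood of $\ov\Delta$, and $g^\#=|g'|/(1+|g|^2)$. Let $\nu_a$ be the counting measure of the $a$-points of $g$ in $\Delta$, with multiplicity, and put
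$$
n(a)=\|\nu_a\|,\qquad \mu=\int\nu_a\,d\omega(a)=\tfrac1\pi(g^\#)^2dxdy,\qquad u_a=-\log[g,a]\ge0 .
$$
Then $dd^cu_a=\mu-\nu_a$. Let $H_a$ be the Poisson integral of $u_a|_{\partial\Delta}$ and $m(a)=H_a(0)$. Let $G(z,w)=\log|(1-\bar wz)/(z-w)|$, and write $G_\kappa$ for the Green potential of a measure $\kappa$ on $\Delta$. The Poisson--Jensen formula and Harnack's inequality read
\begin{equation}\label{eq:PJ}
G_\mu+u_a=H_a+G_{\nu_a},\qquad \frac{1-|z|}2\,m(a)\le H_a(z)\le\frac{2m(a)}{1-|z|}.
\end{equation}
We set
$$
A=\mu(\Delta),\qquad \delta=A^{-1/9},
$$
and assume that $A\ge A_0$. Here $A_0$ is an absolute constant, taken large enough for the numerical inequalities below.

\subsection*{Estimates in the spherical metric}

We start with a smoothed form of Ahlfors' second main theorem.

\begin{lemma}\label{lem:SMT}
Let $a_1,\dots,a_q$ be distinct points, $q\ge5$, and let $Z$ be the set of their simple preimages in $\Delta$. Put $F=(g^\#)^2/\prod_j[g,a_j]$. If $\varphi:\Delta\to[0,1]$ is smooth with compact support, then
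$$
\sum_{z\in Z}\varphi(z)\ge(q-4)\Big(\int\varphi\,d\mu-1\Big)-\int\log(1+F)\,|dd^c\varphi| .
$$
\end{lemma}

\begin{proof}
Let $P$ be the finite set of critical points and $a_j$-points in $\Delta$. Outside $P$ we have $dd^c\log g^\#=-2\mu$, hence $dd^c\log F=(q-4)\mu$. By convexity of $\log(1+e^x)$,
$$
dd^c\log(1+F)\ge(q-4)\frac F{1+F}\,\mu\qquad\text{on }\Delta\setminus P .
$$
Near an $a_j$-point $z_0$ of multiplicity $k$, the function $F$ is comparable to $|z-z_0|^{k-2}$, and near the other points of $P$ it is bounded. So $\log(1+F)+\sum_{z_0\in Z}\log|z-z_0|$ is bounded near $P$ and extends to a subharmonic function on $\Delta$. Its Riesz measure is at least $(q-4)\frac F{1+F}\mu$. Integrate $\varphi$ against this inequality. Since $F\ge(g^\#)^2$, we have $\int_\Delta d\mu/(1+F)\le1$, and the claim follows.
\end{proof}

The next identity will control the last term in Lemma~\ref{lem:SMT}.

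\begin{lemma}\label{lem:weighted}
If $\psi$ is smooth with compact support in $\Delta$, $a\in\Chat$ and $c\in\mathbb R$, then
$$
\int\frac{\psi}{[g,a]}\,d\mu=3\int\psi\,[g,a]\,d\mu+2\int([g,a]-c)\,dd^c\psi .
$$
\end{lemma}

\begin{proof}
After a rotation of the sphere, $a=0$. For $t(w)=|w|/\sqrt{1+|w|^2}$ a direct computation gives $2dd^ct=(1/t-3t)\,\omega$ away from $0$. Pull this back by $g$. As $[g,a]$ is locally Lipschitz, no point masses appear at the $a$-points. Now integrate by parts.
\end{proof}

If some value has few preimages, then $\mu$ cannot put much mass on very small disks.

\begin{lemma}\label{lem:small disks}
Let $b\in\Chat$, $\lambda\ge A^{2/3}$ and $a_1,\dots,a_q\in\Delta$. Then
$$
\mu\Big(\ov\Delta_{1-\delta}\cap\bigcup_j\Delta(a_j,e^{-\lambda/2})\Big)\le n(b)+\frac{16\,q\,m(b)}{\delta\lambda}.
$$
\end{lemma}

\begin{proof}
Discard the disks that miss $\ov\Delta_{1-\delta}$. The remaining ones lie in $\Delta$ and have $|a_j|\le1-\delta/2$. On the $j$-th disk, $G(\cdot,a_j)\ge\log(\delta/2)+\lambda/2\ge\lambda/4$. Put
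$$
P=\frac4\lambda\sum_jG(\cdot,a_j),\qquad\Theta=\min(1,P).
$$
The function $\Theta$ is superharmonic, equals $1$ on the disks, and equals $P$ near $\partial\Delta$. Thus $\Theta=G_\kappa$ for a positive measure $\kappa$ with compact support. Since $P-\Theta$ has compact support and $H_b$ is harmonic, $\int H_b\,d\kappa=\frac4\lambda\sum_jH_b(a_j)$. By \eqref{eq:PJ} we have $G_\mu\le H_b+G_{\nu_b}$, so
$$
\int\Theta\,d\mu=\int G_\mu\,d\kappa\le\frac4\lambda\sum_jH_b(a_j)+\int\Theta\,d\nu_b\le\frac{16\,q\,m(b)}{\delta\lambda}+n(b).\qedhere
$$
\end{proof}

When $m(b)$ is very large, $g$ is almost constant on a thin annulus.

\begin{lemma}\label{lem:annulus}
If $m(b)>A^{4/3}$, there is a closed round annulus $Y\subset\{1-2\delta<|z|<1-\delta\}$, centered at $0$ and of width $3A^{-2}$, on which $[g,b]\le e^{-\delta m(b)/4}$.
\end{lemma}

\begin{proof}
The $\omega$-means of $n(a)$ and $m(a)$ are $A$ and $1/2$. Hence some $a$ satisfies $n(a)\le4A$ and $m(a)\le2$. Divide $(1-2\delta,1-\delta)$ into $\lfloor4A\rfloor+1$ equal intervals; their length is at least $5A^{-2}$. The interior of one of them contains the modulus of no $a$-point. This gives an annulus $Y$ at distance at least $A^{-2}$ from all $a$-points in $\Delta$. Applying \eqref{eq:PJ} to both $a$ and $b$, we get on $Y$
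$$
u_b\ge H_b-G_\mu\ge H_b-H_a-G_{\nu_a}\ge\frac{\delta m(b)}2-\frac4\delta-4A\log(2A^2).
$$
Since $\delta m(b)>A^{11/9}$, the right-hand side is at least $\delta m(b)/4$.
\end{proof}

\subsection*{Covering in the unit disk}

\begin{theorem}\label{thm:local}
Let $b\in\Chat$, and let $q$ be an integer with $5\le q\le A^{1/9}$. There is a non-empty open set $V$, obtained from $\Delta$ by removing fewer than $q$ closed disks of radius at most $\exp(-A^{2/3})$, in which every point has at least
$$
N:=\Big(1-\frac4q\Big)\big(\mu(\Delta_{1-2\delta})-n(b)\big)-17A^{8/9}
$$
simple preimages under $g$.
\end{theorem}

\begin{proof}
Put
$$
\lambda=A^{-2/3}\max\{m(b),A^{4/3}\}\ge A^{2/3},\qquad\eta=e^{-\lambda}.
$$
Start with $V_0=\Delta$. If some point of $V_j$ has fewer than $N$ simple preimages in $V_j$, call it $a_{j+1}$ and set $V_{j+1}=V_j\setminus\ov\Delta(a_{j+1},\eta)$. The sets $V_0,\dots,V_q$ are non-empty by comparison of areas. We must show that the process stops before $a_q$ is chosen.

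Suppose it does not. Then $[a_i,a_j]\ge|a_i-a_j|/2>\eta/2$ for $i\ne j$. Since the sets $V_j$ decrease, each $a_j$ has fewer than $N$ simple preimages in $V_q$. We will contradict this using Lemma~\ref{lem:SMT}, with a function $\varphi$ that vanishes outside $V_q$.

If $m(b)\le A^{4/3}$, let $\chi$ be a cutoff of width $\delta$ across $\{1-2\delta\le|z|\le1-\delta\}$. Otherwise let $\chi$ be a cutoff of width $A^{-2}$ across the middle third of the annulus $Y$ from Lemma~\ref{lem:annulus}. Fix a smooth $\theta:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,1/2]$ and to $0$ on $[1,\infty)$, and define
$$
\beta(z)=\theta\Big(\frac1\lambda\log\frac1{|z|}\Big),\qquad\varphi(z)=\chi(z)\prod_{j=1}^q\beta(z-a_j).
$$
Note that $\beta=0$ for $|z|\le\eta$ and $\beta=1$ for $|z|\ge\sqrt\eta$. Since $m(b)/\lambda\le A^{2/3}$, Lemma~\ref{lem:small disks} gives
\begin{equation}\label{eq:mass}
\int\varphi\,d\mu\ge\mu(\Delta_{1-2\delta})-n(b)-16A^{8/9}.
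\end{equation}

We claim that
\begin{equation}\label{eq:error}
\int\log(1+F)\,|dd^c\varphi|\le CqA^{7/9}.
\end{equation}
We have $|\nabla\beta|\le C/(\lambda|z|)$ and $|\nabla^2\beta|\le C/(\lambda|z|)^2$. Therefore
$$
\int\big(|\nabla\beta|^2+|\nabla^2\beta|\big)\,dxdy\le\frac C\lambda,\qquad\int|\nabla\beta|\,dxdy\le C\sqrt\eta .
$$
Also $|\nabla\chi|\le CA^2$, and $A^2\sqrt\eta\le1/\lambda$. The product rule now gives $|dd^c\varphi|\le|dd^c\chi|+\sigma$, where $\sigma$ is a positive measure on $\ov\Delta_{1-\delta}$ with $\|\sigma\|\le Cq^2/\lambda$. Both $\sigma$ and $|dd^c\chi|$ have density at most $\eta^{-3}$.

Any point is within chordal distance $\eta/4$ of at most one $a_j$, so
\begin{equation}\label{eq:F}
F\le(4/\eta)^{q-1}\sum_j\frac{(g^\#)^2}{[g,a_j]}.
\end{equation}
Apply Lemma~\ref{lem:weighted} with $c=0$ and a cutoff of width $\delta/2$ that equals $1$ on $\Delta_{1-\delta}$. It gives $\int_{\Delta_{1-\delta}}d\mu/[g,a_j]\le3A+C/\delta\le4A$, whence
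$$
\int_{\Delta_{1-\delta}}F\,dxdy\le4\pi qA(4/\eta)^{q-1}\le\eta^{-2q}.
$$
Use $\log(1+F)\le\log(1+K)+F/K$ with $K=\eta^{-3q}$. For every positive measure $\tau$ on $\ov\Delta_{1-\delta}$ with density at most $\eta^{-3}$ we obtain
\begin{equation}\label{eq:tau}
\int\log(1+F)\,d\tau\le4q\lambda\|\tau\|+1 .
\end{equation}
The contribution of $\sigma$ to \eqref{eq:error} is thus at most $Cq^3\le CA^{1/3}$. For the contribution of $|dd^c\chi|$ we distinguish two cases.

\medskip
\noindent{\bf Case I: $m(b)\le A^{4/3}$.}
Here $\lambda=A^{2/3}$ and $\|dd^c\chi\|\le C/\delta$, so \eqref{eq:tau} gives the bound $CqA^{7/9}$.

\medskip
\noindent{\bf Case II: $m(b)>A^{4/3}$.}
Put $\epsilon=e^{-\delta m(b)/4}$, so that $[g,b]\le\epsilon<1/3$ on $Y$. Take a smooth $\psi\ge0$ supported in $Y$, equal to $1$ on its middle third, with $\|dd^c\psi\|\le CA^2$. Since $1/t-3t\ge1$ for $0<t\le1/3$, Lemma~\ref{lem:weighted} with $a=b$ and $c=0$ gives $\int\psi\,d\mu\le CA^2\epsilon$. The same lemma with $a=a_j$ and $c=[b,a_j]$ then gives $\int\psi\,d\mu/[g,a_j]\le CA^2\epsilon$. By \eqref{eq:F} and $|\nabla^2\chi|\le CA^4$,
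$$
\int\log(1+F)\,|dd^c\chi|\le CA^4\int\psi F\,dxdy\le CqA^6(4/\eta)^{q-1}\epsilon\le\eta^{-2q}\epsilon .
$$
This is at most $1$, because $2q\lambda\le2A^{-5/9}m(b)\le\delta m(b)/4$.

\medskip
This proves \eqref{eq:error}. Combining it with \eqref{eq:mass} and Lemma~\ref{lem:SMT}, we find
$$
qN>\sum_{z\in Z}\varphi(z)\ge(q-4)\big(\mu(\Delta_{1-2\delta})-n(b)-16A^{8/9}-1\big)-CqA^{7/9}\ge qN,
$$
a contradiction.
\end{proof}

\subsection*{Final preparations}

We return to a transcendental meromorphic function $f$ on $\C$. The function $A(R)$ need not be monotone, but it nearly is.

\begin{lemma}\label{lem:growth}
There is a continuous non-decreasing function $B$ with $A\le B\le A+1$. Moreover $\int_1^RA(t)\,dt/t=T(R,f)+O(\log R)$, and $A(R)\to\infty$.
\end{lemma}

\begin{proof}
Write $f=f_1/f_0$ with $f_0,f_1$ entire and without common zeros. Let $\Phi(s,t)$ be the mean of $\frac12\log(|f_1|^2+e^{2t}|f_0|^2)$ over $|z|=e^s$. This function is smooth, and $0\le\partial_t\Phi\le1$. By Jensen's formula $(\partial_s\Phi)(s,s)=A(e^s)$. The function $\Phi(s,s)$ is convex, being the circular mean of the subharmonic function $\frac12\log(|f_1|^2+|zf_0|^2)$. Define $B(e^s)$ to be its derivative.

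For $s\ge0$ we have $0\le\Phi(s,s)-\Phi(s,0)\le s$ and $\Phi(s,0)=T(e^s,f)+O(1)$, which gives the second claim. The third follows since $T(R,f)/\log R\to\infty$ for transcendental $f$.
\end{proof}

The set $E$ in all our theorems comes from the following variant of Borel's growth lemma.

\begin{lemma}\label{lem:borel}
There is a set $E$ of finite logarithmic measure such that for $R\ge1$, $R\notin E$, we have $A(R)\ge2A_0$ and
$$
|A(R')-A(R)|\le CA(R)^{9/10}\quad\text{whenever}\quad|\log(R'/R)|\le5A(R)^{-1/9}.
$$
\end{lemma}

\begin{proof}
Fix a large $k_0$, and for $k\ge k_0$ choose $R_k\ge1$ with $B(R_k)=k^{10}$. Let $E$ consist of $[1,R_{k_0}]$ and the intervals $|\log(R/R_k)|\le6k^{-10/9}$. If $R\in[R_k,R_{k+1}]\setminus E$, then $A(R)\ge k^{10}-1$, so $5A(R)^{-1/9}\le6(k+1)^{-10/9}$. Hence $R'\in[R_k,R_{k+1}]$ too, and $|A(R')-A(R)|\le(k+1)^{10}-k^{10}+1\le Ck^9$.
\end{proof}

\subsection*{Main statement and proof}

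We prove a statement that contains Theorem~\ref{main} as the case $b=\infty$.

\begin{theorem}\label{thm:general}
Let $f$ be transcendental meromorphic, $R\notin E$ and $b\in\Chat$. There is a set $V$ of the form described in Theorem~\ref{main} in which every point has at least $A(R)-n(R,b)-CA(R)^{9/10}$ simple preimages.
\end{theorem}

\begin{proof}
Let $g(z)=f(Rz)/R$, so that $A=A(R)$ and $n(b/R)=n(R,b)$. For $0<t\le1$, the push-forward of $\omega$ under $w\mapsto tw$ is at most $t^{-2}\omega$. Hence $\mu(\Delta_t)\ge t^2A(tR)$. With Lemma~\ref{lem:borel} this gives
$$
\mu(\Delta_{1-2\delta})\ge(1-2\delta)^2A((1-2\delta)R)\ge A-CA^{9/10}.
$$
Apply Theorem~\ref{thm:local} with the value $b/R$ and $q=\lfloor A^{1/9}\rfloor$, and scale by $R$.
\end{proof}

\begin{remark}
If $q\ge5$ is kept fixed instead, the same proof shows for entire $f$ that fewer than $q$ holes already give $(1-4/q-o(1))A(R)$ simple preimages.
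\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:mero}]
If every point of $\Delta_R$ has at least $A(R)/2$ preimages in $\Delta_R$, take $V=\Delta_R$. Otherwise $n(R,b)<A(R)/2$ for some $b$. Together with Theorem~\ref{thm:general} this proves the lower bound for $N(R)$. The inequality $N(R)\le e^{h(R)}$ is \eqref{eq:Nh} in the Appendix, and sharpness is Example~\ref{ex:mero}.
\end{proof}

The two examples below use Lemma~\ref{lem:gromov} from the Appendix.

\begin{example}\label{ex:entire}
There is a transcendental entire function with $h(R_k)/\log A(R_k)\to0$ along a sequence $R_k\to\infty$. As in \cite{Henon}, we use a lacunary series.

Let $P_1=z^2$ and $R_0=1$. Given $P_k$, of degree $d_k$, choose $R_k>3R_{k-1}$ such that $\Delta_{R_k}$ contains all zeros of $P_k$ and $|P_k|>5R_k$ on its boundary. Put $P_{k+1}=P_k+R_k(z/R_k)^d$, with $d>d_k$. On $\Delta$, the function $g(z)=P_{k+1}(R_kz)/R_k$ is bounded independently of $d$, while $\int_\Delta|g'|^2dxdy\ge\pi d$. So its mean number of sheets exceeds $e^{d_k}+1$ for large $d$. Also $P_{k+1}-P_k\to0$ on $\Delta_{2R_{k-1}}$ as $d\to\infty$.

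If $d$ is large enough at each step, $P_k$ therefore converges to an entire $f$ with $A(R_k)>e^{d_k}$ and $|f-P_k|<2R_k$ on $|z|=R_k$. By Rouch\'e's theorem, for $s=R_k$ and for $s$ slightly larger, each point of $\Delta_s$ has exactly $d_k$ preimages in $\Delta_s$. Hence $N(R_k)=e^{h(R_k)}=d_k<\log A(R_k)$.
\end{example}

\begin{example}\label{ex:mero}
We construct the function in Theorem~\ref{thm:mero}. Half of its mean degree will come from a pole of high order, placed at a value that the other half omits.

The function $e_n(z)=(e^{nz^2}-1)/2$ omits $p=-1/2$, and takes each value at most $2ns^2/\pi+2$ times in $\ov\Delta_s$. A fixed $w\in\C\setminus\{p\}$ is taken $(2/\pi+o(1))n$ times in $\Delta$. By Fatou's lemma, the mean number of sheets $S_n$ of $e_n$ on $\Delta$ is at least $(2/\pi-o(1))n$.

We define rational functions $f_k$, finite at $\infty$, and radii $R_k$, starting with $f_1=0$ and $R_1=1$. Let $k\ge2$, and let $f_{k-1}$ have $K$ poles, counted with multiplicity. Put
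$$
n=2k(K+1),\qquad d=\lfloor2n/\pi\rfloor,\qquad s=1+2/k,\qquad M=2ns^2/\pi+K+2 .
$$
Choose a small disk $D$ around $p$ such that $\ov D\subset\Delta\setminus\{0\}$, $e_n$ is injective on $\ov D$, and $e_n(\ov\Delta_3)\cap\ov D=\emptyset$. With $T_j$ the Taylor polynomial of $e_n$ of degree $j$, let
$$
Q_j(z)=\frac{T_j(z)}{1-(z/4)^j}+\frac{z^2}{j(z-p)^d}.
$$
This rational function is finite at $\infty$ and is $O(z^2)$ at $0$. We can therefore choose $r_j\to\infty$ such that $r_jQ_j(z/r_j)\to0$ locally uniformly in $\C$. Consider
$$
g_j(z)=f_{k-1}(r_jz)/r_j+Q_j(z)+\psi_j(z),
$$
where $\psi_j$ is any holomorphic function on $\Delta_3$ with $|\psi_j|\le1/j$. Then $g_j\to e_n$ locally uniformly on $\Delta_3\setminus\{0,p\}$. In $\Delta_3$, the function $g_j$ has a pole of order $d$ at $p$, and $K$ further poles tending to $0$.

By the argument principle, if $w_j\to w\in\C$, the counting measures of the $w_j$-points of $g_j$ converge on $\Delta_3$. The limit is the counting measure of the $w$-points of $e_n$, plus a mass $K$ at $0$ and a mass $d$ at $p$. By compactness and Fatou's lemma, the following hold for all large $j$ and all choices of $\psi_j$:
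\begin{itemize}
\item[(i)] each $w\in\Delta_s$ has at most $d+1\le M$ preimages in $D$, and at most $M$ in $\Delta_s\setminus D$;
\item[(ii)] each $w\in D$ has at most $K$ preimages in $\Delta_s\setminus D$;
\item[(iii)] the mean number of sheets of $g_j$ on $\Delta$ is at least $S_n+d-1$.
\end{itemize}
Give the points of $D$ the weight $t=\sqrt{(K+1)/M}\le k^{-1/2}$, and the other points of $\Delta_s$ the weight $1$. By (i) and (ii), the total weight of the preimages of $w\in\Delta_s$ is at most $M(1+t)$ times the weight of $w$. By Lemma~\ref{lem:gromov}, the entropy of $g_j$ on $\ov\Delta_{1+1/k}$ is at most $\log(M(1+t))$.

Set $R_k=r_j$ and $f_k(z)=f_{k-1}(z)+R_kQ_j(z/R_k)$. If $j$ is large enough at each step, then $R_k>3R_{k-1}$, the $f_k$ converge to a meromorphic $f$ with infinitely many poles, and each $f(R_kz)/R_k$ is one of the functions $g_j$ of step $k$. For $R_k\le R\le(1+1/k)R_k$ we get, as $k\to\infty$,
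$$
e^{h(R)}\le(1+o(1))\frac{2n}\pi,\qquad A(R)\ge A(R_k)-1\ge(1-o(1))\frac{4n}\pi .
$$
These intervals have infinite total logarithmic measure.
\end{example}

\section{A measure of infinite entropy}\label{sec:measure}

Let $f$ be a transcendental entire function with Julia set $J$. We use the following standard facts \cite{Bergweiler}. The set $J$ is perfect and completely invariant. At most one point of $\C$ is \emph{exceptional}, meaning that its backward orbit is finite. If $U$ is open and meets $J$, then any compact set not containing the exceptional point lies in $f^\ell(U)$ for some $\ell$.

A \emph{simple island} of $g$ over a disk $D$ in $U$ is a relatively compact subdomain of $U$ that $g$ maps conformally onto $D$. For $g$ holomorphic near $\ov\Delta(z_0,r)$ put
$$
S(r)=\frac1\pi\int_{\Delta(z_0,r)}(g^\#)^2dxdy,\qquad L(r)=\int_{|z-z_0|=r}g^\#|dz| .
$$
Given five disks with disjoint closures, Ahlfors' theory \cite[Chapter 5]{Hayman} gives a constant $C_0$, depending only on the disks, such that $g$ has in total at least $S(r)-C_0L(r)$ simple islands over them in $\Delta(z_0,r)$. Using such islands to build iterated function systems is a known technique; see for instance \cite{Wendt}.

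\begin{lemma}\label{lem:rich}
There is a disk $D$ centered in $J$ with the following property. For every open $U$ meeting $J$ and every $K>0$, there are arbitrarily large $n$ such that both $f^n$ and $f^{n+1}$ have at least $e^{Kn}$ simple islands over $D$ in $U$.
\end{lemma}

\begin{proof}
We first show that, for every bounded open $U$ meeting $J$,
\begin{equation}\label{eq:area growth}
\frac1n\log\int_U((f^n)^\#)^2dxdy\to\infty .
\end{equation}
(This growth was studied in detail by Bergweiler, Yao and Zheng \cite{BYZ}; we only need the short argument that follows.) Remove from the set $V$ of Theorem~\ref{main} the closed unit disk around the exceptional point, if there is one. Each value loses a number of preimages bounded independently of $R$. So for each $N\ge1$ there is a non-empty bounded open set $V'$ covering itself $N$ times, with $V'\subset f^\ell(U)$ for some $\ell$. Each point of $V'$ has at least $N^{n-\ell}$ preimages in $U$ under $f^n$, which gives \eqref{eq:area growth}.

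Fix nine disks centered in $J$ with disjoint closures, and a constant $C_0$ valid for any five of them. Choose $z_0\in J$ that is not exceptional and is not in the forward orbit of a critical point. Let $r_0>0$ and $g=f^n$. By the Cauchy--Schwarz inequality, $L(r)^2\le2\pi^2rS'(r)$. If $C_0L>S/2$ on all of $[r_0/2,r_0]$, integration gives $\log2\le8\pi^2C_0^2/S(r_0/2)$, which fails for large $n$. Hence, for large $n$, at most four of the nine disks have fewer than $S(r_0/2)/10$ simple islands in $\Delta(z_0,r_0)$. In particular one disk is good for both $n$ and $n+1$.

By \eqref{eq:area growth} and the pigeonhole principle, one disk $D$ has the following property for infinitely many $k$: for infinitely many $n$, both $f^n$ and $f^{n+1}$ have at least $e^{2kn}$ simple islands over $D$ in $\Delta(z_0,1/k)$. Given $U$ and $K$, choose $z\in U$ and $\ell$ with $f^\ell(z)=z_0$. Then $(f^\ell)'(z)\ne0$, so for large $k\ge K$ a branch of $f^{-\ell}$ maps $\Delta(z_0,1/k)$ into $U$. It carries these islands to simple islands of $f^{n+\ell}$ and $f^{n+\ell+1}$, and $2kn\ge K(n+\ell)$ once $n\ge\ell$.
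\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:measure}]
Let $W_1,W_2,\dots$ be the disks with rational center and radius that meet $J$. Choose disjoint open sets $U_1,U_2,\dots$ meeting $J$, all contained in one compact subset of $D$. After shrinking $U_k$ we may assume that $f^{\ell_k}(U_k)\subset W_k$ for some $\ell_k$. Lemma~\ref{lem:rich} gives an integer $n_k>\ell_k$, not divisible by $k$ if $k\ge2$, and a finite family $I_k$ of simple islands of $f^{n_k}$ over $D$ in $U_k$, with $|I_k|\ge\exp(2^kn_k)$. The islands in $I=\bigcup_kI_k$ are pairwise disjoint, and the $n_k$ have no common divisor greater than $1$.

For $i\in I_k$, let $\psi_i$ be the branch of $f^{-n_k}$ mapping $D$ onto $i$, and put
$$
\tau_i=n_k,\qquad p_i=\frac{c}{2^kn_k|I_k|},
$$
where $c$ is such that $\sum p_i=1$. Then
$$
\sum_ip_i\tau_i=c<\infty,\qquad-\sum_ip_i\log p_i\ge\sum_k\frac c{2^kn_k}\log|I_k|=\infty .
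$$

Consider the Markov chain with states $(i,j)$, where $i\in I$ and $0\le j<\tau_i$. It moves from $(i,j)$ to $(i,j+1)$ if $j+1<\tau_i$, and from $(i,\tau_i-1)$ to $(i',0)$ with probability $p_{i'}$. This chain is irreducible and aperiodic, and giving $(i,j)$ the mass $p_i/c$ defines a stationary distribution. Its two-sided stationary shift $(X,\sigma,\mathbb P)$ is therefore mixing. The first return map to $\{j=0\}$ is the Bernoulli shift with weights $p_i$. By Abramov's formula \cite{Petersen}, $\sigma$ has infinite entropy.

Let $x\in X$ have state $(i_0,j)$ at time $0$, and let $i_1,i_2,\dots$ be the islands chosen afterwards. The $\psi_i$ map $D$ into a fixed compact subset, so they contract the hyperbolic metric of $D$ uniformly. Thus
$$
\Pi(x)=f^j\Big(\lim_{l\to\infty}\psi_{i_0}\circ\dots\circ\psi_{i_l}(z)\Big)
$$
exists and is independent of $z\in D$. Taking $z\in J$ shows that $\Pi(x)\in J$. Since $\Pi\circ\sigma=f\circ\Pi$, the probability measure $\mathfrak m=\Pi_*\mathbb P$ is $f$-invariant and mixing. The states $(i,\ell_k)$ with $i\in I_k$ are mapped into $W_k$, so the support of $\mathfrak m$ is $J$.

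Let $\xi_k$ be the finite partition of $\C$ into the islands of $I_1\cup\dots\cup I_k$ and the remaining set. Let $\zeta$ be the partition of $X$ into $\{j=0\}$ and its complement. If the state at time $0$ is $(i,0)$, then $\Pi(x)$ lies in the island $i$. Hence the increasing finite partitions $\zeta\vee\Pi^{-1}\xi_k$, together with their translates under $\sigma$, generate the $\sigma$-algebra of $X$. It follows that
$$
\infty=h_{\mathbb P}(\sigma)=\lim_kh_{\mathbb P}(\sigma,\zeta\vee\Pi^{-1}\xi_k)\le\log2+h_{\mathfrak m}(f).\qedhere
$$
\end{proof}

\section*{Appendix: Topological entropy on a disk}
\renewcommand{\thesection}{A}
\setcounter{theorem}{0}
\setcounter{equation}{0}

We use the definition of \cite{BFP}, in which orbits must remain in the given compact set.

\begin{defn}
Let $g$ be meromorphic near a compact set $X\subset\C$. Let $K(n,\epsilon)$ be the largest number of orbit segments $(z,g(z),\dots,g^{n-1}(z))\in X^n$ any two of which differ by more than $\epsilon$ in some coordinate. Then
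$$
\htop(X,g)=\sup_{\epsilon>0}\,\limsup_{n\to\infty}\frac1n\log K(n,\epsilon),\qquad h(R)=\htop(\ov\Delta_R,f).
$$
\end{defn}

Let $V$ be a non-empty bounded open set, let $g$ be holomorphic near $\ov V$, and suppose that each point of $V$ has at least $N$ preimages in $V$, counted with multiplicity. Then $\htop(\ov V,g)\ge\log N$ by \cite[Theorem 1.2]{BFP}; the separated orbits constructed there lie in $V$. If $f$ has poles, we apply this to $V\cap f^{-1}(V)$, which has the same covering property and no poles in its closure. In all cases
\begin{equation}\label{eq:Nh}
N(R)\le e^{h(R)}.
\end{equation}

Upper bounds come from Gromov's argument \cite{Gromov}; see \cite{DS} for its use with polynomial-like maps.

\begin{lemma}\label{lem:gromov}
Let $g$ be non-constant and meromorphic on $\Delta_s$. Let $c_k(w)$ be the number of solutions of $g^k(z)=w$ with $z,\dots,g^{k-1}(z)\in\Delta_s$, counted with multiplicity. If $\int_{\Delta_s}c_k\,dxdy=O(\Lambda^k)$ for some $\Lambda\ge1$, then $\htop(\ov\Delta_r,g)\le\log\Lambda$ for all $r<s$.
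\end{lemma}

\begin{proof}
The orbit segments of length $n$ in $\Delta_s$ form a closed complex curve $\Gamma_n$ in the polydisk $(\Delta_s)^n$. Its area is the sum of the areas, with multiplicity, of its $n$ coordinate projections. This sum is at most $\sum_{k<n}\int_{\Delta_s}c_k\,dxdy=O(n\Lambda^n)$. For $\epsilon<s-r$, the Euclidean balls of radius $\epsilon/2$ around $\epsilon$-separated segments in $\ov\Delta_r$ are disjoint and lie in the polydisk. By Lelong's inequality each contains a part of $\Gamma_n$ of area at least $\pi\epsilon^2/4$. Hence $K(n,\epsilon)=O(n\Lambda^n)$.
\end{proof}

In the next statement we use the notation of Section 2.

\begin{theorem}\label{thm:upper}
If $g$ is holomorphic near $\ov\Delta$ and $A\ge A_0$, then
$$
\htop(\ov\Delta_{1-3\delta},g)\le\log(A+CA^{2/3}).
$$
\end{theorem}

\begin{proof}
\noindent{\bf Case I: $m(\infty)>A^{4/3}$.}
By Lemma~\ref{lem:annulus}, $|g|>A$ on a circle $|z|=s$ with $1-2\delta<s<1$. All points of $\Delta_A$ then have the same number $d$ of preimages in $\Delta_s$. Since $d\,\omega(\Delta_A)\le A$, we have $d\le A+1$. Lemma~\ref{lem:gromov} applies with $\Lambda=A+1$.

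\medskip
\noindent{\bf Case II: $m(\infty)\le A^{4/3}$.}
Let $\chi$ be a cutoff of width $\delta$ across $\{1-2\delta\le|z|\le1-\delta\}$. Define measures and their potentials by
$$
\sigma_0=\omega,\qquad\sigma_{k+1}=\chi\int\nu_a\,d\sigma_k(a),\qquad U_k(w)=\int-\log[w,a]\,d\sigma_k(a),
$$
and put $x_k=\|\sigma_k\|$ and $p_k=\sup_{\Chat}U_k$. Thus $x_0=1$ and $p_0=1/2$. For $s=1-2\delta$ we have $\int_{\Delta_s}c_k\,dxdy\le4\pi x_k$, so it suffices to bound the growth of $x_k$.

Integrating $\int\chi\,d\nu_a=\int\chi\,d\mu-\int u_a\,dd^c\chi$ against $\sigma_k$ gives
\begin{equation}\label{eq:x}
x_{k+1}\le Ax_k+\int U_k\circ g\,|dd^c\chi|\le Ax_k+CA^{1/9}p_k .
\end{equation}

To estimate $p_{k+1}$, let $|z|\le1-\delta$. If $|w|\ge1-\delta/2$, then $-\log[w,z]\le\log(4/\delta)$. If $|w|<1-\delta/2$, then $-\log[w,z]\le G(z,w)+\log(2/\delta)$. In the latter case, \eqref{eq:PJ} and $\nu_\infty=0$ give
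$$
G_{\nu_a}(w)\le G_\mu(w)+u_a(w)\le H_\infty(w)+u_a(w)\le4A^{13/9}+u_a(w).
$$
Integrating in $a$ against $\sigma_k$, we get $G_{\sigma_{k+1}}(w)\le4A^{13/9}x_k+p_k$. Together with \eqref{eq:x}, these estimates yield
\begin{equation}\label{eq:p}
p_{k+1}\le4A^{13/9}x_k+p_k+x_{k+1}\log(4/\delta)\le CA^{13/9}x_k+CA^{2/9}p_k .
\end{equation}
For $y_k=x_k+A^{-7/9}p_k$, inequalities \eqref{eq:x} and \eqref{eq:p} give
$$
y_{k+1}\le(A+CA^{2/3})x_k+CA^{1/9}p_k\le(A+CA^{2/3})y_k ,
$$
because $CA^{1/9}\le A\cdot A^{-7/9}$. Lemma~\ref{lem:gromov} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:entropy}]
The first two inequalities are Theorem~\ref{main} and \eqref{eq:Nh}. For the third, let $R\notin E$ and $R'=R\exp(4A(R)^{-1/9})$. By Lemma~\ref{lem:borel}, $|A(R')-A(R)|\le CA(R)^{9/10}$, and hence $R\le(1-3A(R')^{-1/9})R'$. Apply Theorem~\ref{thm:upper} to $g(z)=f(R'z)/R'$.
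\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:order}]
(a) The functions $N$, $h$ and $B$ are non-decreasing. For large $R$, both $[(1-\epsilon)R,R]$ and $[R,(1+\epsilon)R]$ contain radii outside $E$, so the inequalities follow from Theorem~\ref{thm:entropy}. If $T(R,f)\sim cR^\rho$, then $\int_1^RB(t)\,dt/t\sim cR^\rho$. Since $B$ is monotone, $B(R)\sim c\rho R^\rho$, and we let $\epsilon\to0$.

(b) For large $R$ choose $R'\in[R/2,R]\setminus E$. Theorem~\ref{thm:mero} and Lemma~\ref{lem:growth} give
$$
e^{h(R)}\ge\frac{A(R')}3\ge\frac{T(R/2,f)}{4\log R}.
$$
By the first main theorem, $n(2R,w)\le T(6R,f)+O(1)$ uniformly in $w$. Lemma~\ref{lem:gromov} with $s=2R$ then gives $e^{h(R)}\le T(6R,f)+O(1)$. Take logarithms and divide by $\log R$.
\end{proof}

\end{document}
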